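\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{claim}[1]{\sub{#1}\itshape}{\par\medskip}

\title{Sharp thresholds for integrating products of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quadratic forms, complex zeros, interpolation method, algorithm, NP-hardness}

\begin{document}

\begin{abstract}
Let $q_1,\ldots,q_m$ be real quadratic forms on $\R^n$, each involving at most $r$ variables and sharing variables with at most $r$ others, such that $|q_k(x)|\le\gamma\|x\|^2/r$. Barvinok showed that for $\gamma<0.151$ the Gaussian expectation of $(1+q_1)\cdots(1+q_m)$ is non-zero and can be approximated in quasi-polynomial time. We prove that the optimal constant is $1/3$. It is the exact radius of the zero-free disc. For $\gamma<1/3$ there is a deterministic fully polynomial approximation scheme, while for $\gamma>1/3$ approximation is NP-hard, even within an exponential factor. In the special case $r=\max\{m,n\}$, the zero-free radius is still $1/3$, but the computational threshold is $2/5$.
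\end{abstract}

\maketitle

\section{Introduction and main results}

A product of many quadratic polynomials has a short description, but its integral is in general hard to compute. Barvinok \cite{Ba20} found a range in which the Gaussian integral of such a product does not vanish and can therefore be approximated by interpolation. In this paper, we determine how far that range extends, and we make the algorithm polynomial throughout it.

\sub{(1.1) Systems of quadratic forms}
We write $\langle x,y\rangle=\sum_i x_iy_i$ and $[m]=\{1,\ldots,m\}$. The operator and Frobenius norms of a matrix $Q$ are $\|Q\|$ and $\|Q\|_F$, and $\E$ is the expectation with respect to the standard Gaussian measure in $\R^n$. For symmetric $n\times n$ matrices $Q_1,\ldots,Q_m$, let
$$q_k(x)=\tfrac12\langle Q_kx,x\rangle,\qquad p(\omega)=\E\prod_{k=1}^m\bigl(1+\omega q_k(x)\bigr),\qquad Z=p(1).$$
A system of real forms belongs to the class $\LL(\gamma)$ if, for some positive integer $r$, every form involves at most $r$ variables, shares variables with at most $r$ other forms, and satisfies
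$$|q_k(x)|\ \le\ \gamma\|x\|^2/r.$$
The \emph{dense} subclass $\DD(\gamma)\subset\LL(\gamma)$ consists of the systems for which this holds with $r=\max\{m,n\}$.

Theorems 1.2 and 1.3 of \cite{Ba20} state that $p(\omega)\ne0$ for $|\omega|\le0.151$ on $\DD(1)$ and $\LL(1)$ respectively. Consequently, for fixed $\gamma<0.151$, one can approximate $Z$ on $\LL(\gamma)$ within relative error $0<\epsilon<1$ in $n^{O(1)}m^{O(\ln m-\ln\epsilon)}$ time. We know of no later improvement of these results.

Our first result needs no coordinates. For positive integers $r$ and $d$, we say that a system has \emph{type $(r,d)$} if for every $k$ we have $\rk Q_k\le r$ and there are at most $d$ indices $j\neq k$ with $Q_kQ_j\ne0$. We call such $j$ \emph{adjacent} to $k$.

\begin{claim}{(1.2) Theorem}
Let $Q_1,\ldots,Q_m$ be a system of complex symmetric matrices of type $(r,d)$. Then $Z\ne0$, provided
$$\|Q_k\|\ \le\ \frac{2}{r+2d}\quad\text{for}\quad k=1,\ldots,m.$$
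\end{claim}

For $d=r$, this gives the optimal form of both theorems of \cite{Ba20}.

\begin{claim}{(1.3) Theorem}
For every system in $\LL(1)$ and all $\omega\in\C$ with $|\omega|\le1/3$, we have $p(\omega)\ne0$. The constant $1/3$ cannot be increased, even for $\DD(1)$.
\end{claim}

The same constant separates easy and hard instances. In algorithmic statements, the matrices are rational, and time counts arithmetic operations on rational numbers of polynomial bit size. Relative error $\epsilon$ means additive error $\epsilon$ in $\ln Z$.

\begin{claim}{(1.4) Theorem}
\begin{enumerate}
\item Fix $0<\theta<1$. For real systems of type $(r,d)$ with $\|Q_k\|\le2\theta/(r+2d)$, a deterministic algorithm approximates $Z$ within relative error $\epsilon$ in $n^{O(1)}(m/\epsilon)^{O_\theta(1)}$ time. In particular, this applies to $\LL(\gamma)$ for every fixed $\gamma<1/3$.
\item For every $\gamma>1/3$ there is an $r$ such that it is NP-hard to approximate $Z$ within a factor of $e^{m/r}$ for systems in $\LL(\gamma)$ with this $r$ and with $Z>0$.
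\end{enumerate}
\end{claim}

For dense systems, one can interpolate along the real axis past the boundary of the zero-free disc.

\begin{claim}{(1.5) Theorem}
\begin{enumerate}
\item Fix $0<\gamma<2/5$. There is a complex neighborhood of $[-1,1]$, depending on $\gamma$ only, in which $p(\omega)\ne0$ for all systems in $\DD(\gamma)$. A deterministic algorithm approximates $Z$ on $\DD(\gamma)$ within relative error $\epsilon$ in $(mn/\epsilon)^{O_\gamma(1)}$ time.
\item For every $\gamma>2/5$, it is NP-hard to approximate $Z$ within a factor of $2$ for systems in $\DD(\gamma)$ with $Z>0$.
\end{enumerate}
\end{claim}

We do not determine the complexity of the two borderline classes $\LL(1/3)$ and $\DD(2/5)$.

Section 2 contains an application and a discussion of related work. Theorems 1.2 and 1.3 are proved in Section 3, the first parts of Theorems 1.4 and 1.5 in Sections 4 and 5, and their second parts in Section 6.

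\section{Connections and applications}

\sub{(2.1) Mollified logarithmic potentials}
Following \cite{Ba20}, attach independent standard Gaussian points $v_i\in\R^D$ to the vertices of a graph with edge set $E$ and maximum degree $\Delta\ge2$, and consider the partition function
$$\E\prod_{\{i,j\}\in E}\bigl(1+\alpha\|v_i-v_j\|^2\bigr).$$
The system has type $(D,2\Delta-2)$ and its matrices have norm $4|\alpha|$. By Theorem 1.2, there are no complex zeros with
$$|\alpha|\ \le\ \frac1{2D+8\Delta-8}.$$
If $\alpha$ is real and $|\alpha|$ is at most a fixed fraction $\theta<1$ of this bound, Theorem 1.4 gives a polynomial time algorithm whose exponent does not depend on $D$ or $\Delta$.

\sub{(2.2) Related work}
The bound of \cite{Ba20} comes from the Koteck\'y--Preiss condition, which uses only the absolute values of traces. We use an induction on covariance matrices that keeps track of phases. A different induction is used in \cite{Ba26} to show that $\E e^{\phi_1+\ldots+\phi_m}\ne0$ for suitable Lipschitz functions $\phi_k$. That result does not cover our integrals, since $1+q_k$ may vanish.

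The interpolation method is described in \cite{Ba16}. Patel and Regts \cite{PR17} made it polynomial for many models on graphs of bounded degree. Yin and Zhang \cite{YZ26} recently removed the degree restriction for several spin systems. They expand a deletion recursion into geometric series and compress the resulting sums greedily, using computable inner products. Section 4 uses the same two devices, together with color coding \cite{A+95}; see also \cite{H+26} for a deterministic selection of colorings through their overlaps. The change of Gaussian measure in Section 5 is in the spirit of the semidefinite relaxation of products of forms \cite{YP21} and of Yi's treatment of dense hafnians \cite{Yi26}.

\section{Proofs of Theorems 1.2 and 1.3}

For $S\subset[m]$, let
$$F_S=\prod_{k\in S}(1+q_k),\qquad Z_S=\E F_S,\qquad G_S=\E\bigl(xx^tF_S\bigr).$$
If $Z_S\ne0$, we put $C_S=G_S/Z_S$. We write $S-j$ for $S\setminus\{j\}$.

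\begin{claim}{(3.1) Lemma}
We have $Z_S=Z_{S-j}+\frac12\tr(Q_jG_{S-j})$ for every $j\in S$, and
$$G_S=Z_SI+\sum_{j\in S}Q_jG_{S-j}.$$
Hence, if $Z_S$ and all $Z_{S-j}$ are non-zero, then
\begin{equation}
C_S=I+\sum_{j\in S}\frac{Q_jC_{S-j}}{1+\frac12\tr(Q_jC_{S-j})}.\tag{3.1.1}
\end{equation}
\end{claim}

\begin{proof}
The first identity follows from $F_S=(1+q_j)F_{S-j}$. Integration by parts gives $\E(x_ix_lF_S)=\delta_{il}Z_S+\E(x_l\partial_iF_S)$. Since $\nabla F_S=\sum_{j\in S}F_{S-j}Q_jx$, the second identity follows. Dividing it by $Z_S$, we get (3.1.1).
\end{proof}

The sharp constant comes from the following inequality.

\begin{claim}{(3.2) Lemma}
Let $M$ be a complex $n\times n$ matrix with $\rk M\le r$ and $\|M\|_F^2<1/(r+2d)$, and let $P$ be a Hermitian projection. Then $D=1+\tr M\ne0$ and
$$2\Re\frac{\tr(PM)}{D}+2d\,\frac{\|PM\|_F^2}{|D|^2}\ <\ 1.$$
\end{claim}

\begin{proof}
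Let $\Pi$ be the Hermitian projection onto $(\ker M)^\perp$, so that $M=M\Pi$. Put
$$t=\tr(PM),\qquad \alpha=\|PM\|_F,\qquad a=\|\Pi P\|_F^2,$$
and define $t'$, $\beta$, $b$ in the same way with $I-P$ in place of $P$. Then
$$D=1+t+t',\qquad \alpha^2+\beta^2=\|M\|_F^2,\qquad a+b=\rk M\le r.$$
Since $t=\tr(PM\cdot\Pi P)$, we have $|t|\le\sqrt a\,\alpha$, and likewise $|t'|\le\sqrt b\,\beta$. By the Cauchy--Schwarz inequality,
$$\sqrt{|t|^2+2d\alpha^2}+|t'|\ \le\ \sqrt{a+2d}\,\alpha+\sqrt b\,\beta\ \le\ \sqrt{r+2d}\,\|M\|_F\ <\ 1.$$
Therefore $|t|^2+2d\alpha^2<|1+t'|^2$. It follows that $D\ne0$ and
$$2\Re(t\overline D)+2d\alpha^2=|D|^2+|t|^2-|1+t'|^2+2d\alpha^2\ <\ |D|^2.$$
\end{proof}

\sub{(3.3) Proof of Theorem 1.2}
Let $P_k$ be the Hermitian projection onto $(\ker Q_k)^\perp$. Then $Q_k=Q_kP_k$, $\rk P_k\le r$, and $P_kQ_j=0$ whenever $Q_kQ_j=0$. We prove by induction on $|S|$ that
\begin{equation}
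Z_S\ne0\quad\text{and}\quad\|P_kC_S\|_F^2<r+2d\quad\text{for all}\quad k\notin S.\tag{3.3.1}
\end{equation}
This holds for $S=\emptyset$, since then $Z_S=1$ and $C_S=I$.

Suppose that $S\ne\emptyset$. For $j\in S$, let $M_j=\frac12Q_jC_{S-j}$ and $D_j=1+\tr M_j$. Then $\rk M_j\le r$, and by the induction hypothesis
$$\|M_j\|_F\ \le\ \frac{\|P_jC_{S-j}\|_F}{r+2d}\ <\ \frac1{\sqrt{r+2d}}.$$
By Lemmas 3.1 and 3.2, we have $Z_S=D_jZ_{S-j}\ne0$.

Now let $k\notin S$ and let $N$ be the set of indices in $S$ adjacent to $k$, so that $|N|\le d$. By (3.1.1),
$$P_kC_S=P_k+2\sum_{j\in N}\frac{P_kM_j}{D_j}.$$
Expanding the square and applying the Cauchy--Schwarz inequality to the sum, we obtain
$$\|P_kC_S\|_F^2\ \le\ r+\sum_{j\in N}\left(4\Re\frac{\tr(P_kM_j)}{D_j}+4d\,\frac{\|P_kM_j\|_F^2}{|D_j|^2}\right).$$
By Lemma 3.2, each summand is less than $2$, which proves (3.3.1). \qed

\sub{(3.4) Proof of Theorem 1.3}
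For a system in $\LL(1)$ and $|\omega|\le1/3$, the matrices $\omega Q_k$ have type $(r,r)$ and norm at most $2/(3r)$. Hence $p(\omega)\ne0$ by Theorem 1.2.

For sharpness, take $m=n=r$ and $q_k=\|x\|^2/r$ for all $k$. The resulting polynomial $p_r(\omega)=\sum_sc_s\omega^s$ is a generalized Bessel polynomial. The zeros of these have been studied in \cite{B+81}, but a direct argument is short. We have
$$c_s=\binom rs\frac{r(r+2)\cdots(r+2s-2)}{r^s},\qquad\text{so}\qquad (s+1)c_{s+1}=\Bigl(r+s-\frac{2s^2}r\Bigr)c_s.$$
For $g_r=p_r'/(rp_r)$, the recurrence reads
$$g_r=1+\omega g_r-2\omega^2g_r^2-\frac{2\omega}r(\omega g_r)'.$$
Suppose that no $p_r$ vanishes in the disc $|\omega|<R$, where $R>1/3$. As $g_r(\omega)$ is the average of $1/(\omega-\omega_i)$ over the roots $\omega_i$ of $p_r$, we have $|g_r(\omega)|\le1/(R-|\omega|)$ there. By Montel's theorem, a subsequence converges locally uniformly to a holomorphic function $g$ with $g=1+\omega g-2\omega^2g^2$. Then
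$$\bigl(4\omega^2g+1-\omega\bigr)^2=1-2\omega+9\omega^2.$$
The right hand side has simple zeros of modulus $1/3$, so it is not the square of a function holomorphic in the disc. This is a contradiction. \qed

\section{Approximating the integral}

Write $\ln p(\omega)=\sum_{s\ge1}a_s\omega^s$ near $\omega=0$. We approximate $a_s$ in time singly exponential in $s$.

\begin{claim}{(4.1) Lemma}
Suppose that a real system has type $(r,d)$ and that $\|Q_k\|\le\min\{2/r,\,1/d\}$ for all $k$. Given $s\ge1$ and $0<\eta<1$, one can deterministically compute $a_s$ within additive error $\eta$ in $n^{O(1)}(2^sm/\eta)^{O(1)}$ time.
\end{claim}

\begin{proof}
\emph{Step 1: a sum over trees.} Replace each $Q_k$ by $\omega Q_k$ and regard (3.1.1) as an identity of power series. By Lemma 3.1,
$$\omega p'(\omega)/p(\omega)=\tfrac12\tr\bigl(C_{[m]}-I\bigr).$$
By a \emph{tree} we mean a rooted tree with ordered children whose non-leaf vertices, called \emph{nodes}, have labels in $[m]$, the label of every non-root node being adjacent to that of its parent. Let $|T|$ be the number of edges of $T$ and let $v(T)\le|T|$ be the number of nodes. Two distinct nodes are \emph{comparable} if one is an ancestor of the other. A tree is \emph{proper} if comparable nodes have different labels.

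For the tree consisting of a single leaf, put $W(T)=I$. If the root has label $j$ and subtrees $T_0,\ldots,T_l$, put
$$W(T)=Q_jW(T_0)\prod_{i=1}^l\Bigl(-\tfrac12\tr\bigl(Q_jW(T_i)\bigr)\Bigr).$$
Expanding the denominators in (3.1.1), we see that $C_S$ is the sum of $W(T)\omega^{|T|}$ over the proper trees with labels in $S$. Hence
$$sa_s=\sum_{T\text{ proper},\ |T|=s}w(T),\qquad\text{where}\qquad w(T)=\tfrac12\tr W(T).$$
For any matrix $X$ we have $\frac12|\tr(Q_jX)|\le\frac r2\|Q_j\|\|X\|\le\|X\|$. By induction, $\|W(T)\|\le d^{-v(T)}$, and therefore
$$|w(T)|\ \le\ \mu(T):=d^{\,1-v(T)}\qquad\text{if}\quad |T|\geq 1.$$
There are at most $4^s$ unlabeled trees with $s$ edges, and one with $v$ nodes has at most $md^{v-1}$ labelings. Thus
$$\sum_{|T|=s}\mu(T)\ \le\ \Lambda:=m4^s.$$

\emph{Step 2: random colorings.} Consider colorings, possibly partial, of $[m]$ with colors from $[K]$. A tree \emph{survives} a coloring if no two comparable nodes have labels colored with the same color. For $h:[m]\to[K]$, let $A(h)$ be the sum of $w(T)$ over the trees with $s$ edges that survive $h$. By the same expansion as in Step 1, $A(h)$ is the coefficient of $\omega^s$ in $\frac12\tr C^{[K]}$, where
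$$C^U=I+\sum_{j:\ h(j)\in U}\frac{\omega Q_jC^{U-h(j)}}{1+\frac\omega2\tr\bigl(Q_jC^{U-h(j)}\bigr)}\qquad\text{for}\quad U\subset[K].$$
Hence $A(h)$ can be computed exactly in $2^K(mns)^{O(1)}$ time.

Let $P_T(K)$ be the probability that a tree $T$ with $s$ edges survives a uniformly random $h$. If $T$ is not proper, then $P_T(K)=0$. If $T$ is proper, form a graph on its $u\le s$ distinct labels by joining the labels of comparable nodes, and let $\chi$ be its chromatic polynomial. Then $K^sP_T(K)=K^{s-u}\chi(K)$ is a monic polynomial of degree $s$ vanishing at $0$. Taking the $s$-th finite difference, we obtain
\begin{equation}
sa_s=\sum_{K=1}^s(-1)^{s-K}\binom sK\frac{K^s}{s!}\,\overline A_K,\tag{4.1.1}
\end{equation}
where $\overline A_K$ is the average of $A(h)$ over all $h:[m]\to[K]$. The absolute values of the coefficients in (4.1.1) sum to at most $(2e)^s$. So it suffices to compute each $\overline A_K$ within $\eta(2e)^{-s}$.

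\emph{Step 3: conditional expectations as inner products.} We generate $h$ in $mK$ steps. For $c=1,\ldots,K$ in turn, we scan $j=1,\ldots,m$, and if $j$ is still uncolored, we give it color $c$ with probability $1/(K-c+1)$. After step $t\ge1$, each label has one of three \emph{statuses}: it is uncolored, it has the color used at step $t$, or it has an earlier color. Let $V_t(g)$ be the expectation of $A(h)$ given the partial coloring $g$ after step $t$.

Define a vector $\Phi_t(g)$, indexed by the pairs $(T,\sigma)$ where $|T|=s$ and $\sigma$ assigns a status to each node of $T$. Its entry is $\sqrt{\mu(T)}$ if $T$ survives $g$ and $\sigma$ records the statuses under $g$, and it is $0$ otherwise. Then $\|\Phi_t(g)\|^2\le\Lambda$.

The uncolored labels receive their colors independently, with distributions depending only on $t$ and the label, and earlier colors are never used again. Hence, if $T$ survives $g$, the conditional probability that it survives $h$ depends only on $t$, $T$ and $\sigma$. Since $|w(T)|\le\mu(T)$, there is a vector $\psi_t$, independent of $g$, such that
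\begin{equation}
V_t(g)=\langle\Phi_t(g),\psi_t\rangle\qquad\text{and}\qquad\|\psi_t\|^2\le3^s\Lambda.\tag{4.1.2}
\end{equation}

The algorithm does not need $\psi_t$. It uses only the numbers $\langle\Phi_t(g),\Phi_t(g')\rangle$. Such a number is the sum of $\mu(T)$ over the trees with $s$ edges that survive both $g$ and $g'$ and use only labels having the same status under both. For $U,U'\subset[K]$, let $H_{j,U,U'}$ be the sum of $\mu(T)\omega^{|T|}$ over such trees of all sizes that have root label $j$, avoid the colors $U$ under $g$, and avoid the colors $U'$ under $g'$. This series is $0$ if the label $j$ itself is excluded. Otherwise,
$$H_{j,U,U'}=\frac{\omega Y}{1-\omega Y},\qquad Y=1+\frac1d\sum_{i\text{ adjacent to }j}H_{i,\;U\cup\{g(j)\},\;U'\cup\{g'(j)\}},$$
where nothing is added to $U$ and $U'$ if $j$ is uncolored. The inner product is the coefficient of $\omega^s$ in $\sum_jH_{j,\emptyset,\emptyset}$. Working degree by degree, we compute it in $4^K(ms)^{O(1)}$ time.

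\emph{Step 4: compression.} Let $N$ be a positive integer. We construct distributions $\pi_t$, each supported on at most $N$ partial colorings, starting with $\pi_0$ concentrated on the empty coloring. Applying step $t$ to $\pi_{t-1}$ gives a distribution $\pi'$ on at most $2N$ colorings. The $\pi'$-average of $V_t$ equals the $\pi_{t-1}$-average of $V_{t-1}$.

Let $\overline\Phi$ be the $\pi'$-average of $\Phi_t$. We successively choose $g_1,\ldots,g_N$ in the support of $\pi'$, with repetitions allowed, so that
$$\Bigl\langle\sum_{i<l}\bigl(\Phi_t(g_i)-\overline\Phi\bigr),\ \Phi_t(g_l)-\overline\Phi\Bigr\rangle\ \le\ 0.$$
A suitable $g_l$ exists because the left hand side has $\pi'$-average $0$, and it can be found by Step 3. Then $\|\sum_{i\le N}(\Phi_t(g_i)-\overline\Phi)\|^2\le4\Lambda N$. Let $\pi_t$ be uniform on the list $g_1,\ldots,g_N$. By (4.1.2), replacing $\pi'$ by $\pi_t$ changes the average of $V_t$ by at most $2\Lambda3^{s/2}/\sqrt N$.

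Since $V_0=\overline A_K$ and $V_{mK}=A$, the $\pi_{mK}$-average of $A$ differs from $\overline A_K$ by at most $2mK\Lambda3^{s/2}/\sqrt N$. Choosing $N=(2^sm/\eta)^{O(1)}$ completes the proof.
\end{proof}

\sub{(4.2) Proof of Part (1) of Theorem 1.4}
By Theorem 1.2, the roots $\omega_i$ of $p$ satisfy $|\omega_i|>1/\theta$. Hence $Z>0$ and $|a_s|=\frac1s|\sum_i\omega_i^{-s}|\le m\theta^s$. It follows that $\ln Z$ is within $\epsilon/2$ of $a_1+\ldots+a_L$ for some $L=O_\theta(\ln(2m/\epsilon))$. We compute each of these coefficients within $\epsilon/(2L)$ by Lemma 4.1. \qed

\section{The dense case}

Adding zero forms or unused variables, we assume that $m=n=r$. Let
$$\Omega=\bigl\{x\in\R^r:\ \|x\|^2\le12r/5\bigr\}\qquad\text{and}\qquad Z_\Omega=\E\Bigl(1_\Omega\prod_{k=1}^r(1+q_k)\Bigr).$$
For a system in $\DD(5/12)$, all factors $1+q_k$ are non-negative on $\Omega$. We first show that the rest of the space contributes little, even after a perturbation.

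\begin{claim}{(5.1) Lemma}
There are absolute constants $c,\eta>0$ such that for every system in $\DD(5/12)$,
$$\E\left(1_{\R^r\setminus\Omega}\ e^{\eta\|x\|^2}\prod_{k=1}^r\Bigl(|1+q_k(x)|+\frac{\eta\|x\|^2}r\Bigr)\right)\ \le\ e^{-cr}Z_\Omega.$$
In particular, $|Z-Z_\Omega|\le e^{-cr}Z_\Omega$ and $Z>0$.
\end{claim}

\begin{proof}
We compare the two integrals along each ray from the origin. Write $\|x\|^2=12rv/5$. On a ray, $q_k=\alpha_kv$ with $|\alpha_k|\le1$, and the radial measure is proportional to $v^{r/2}e^{-6rv/5}\,dv/v$. The map $v\mapsto w=3/(4v)$ sends $[1,\infty)$ onto $(0,3/4]$ and preserves $dv/v$. For $v\ge1$ and $|\alpha|\le1$,
$$|1+\alpha v|\ \le\ \frac{1+v}{1+w}\,(1+\alpha w).$$
Indeed, by convexity it suffices to check $\alpha=\pm1$, where this follows from $vw\le1$. Also, $1+\alpha w\ge1/4$. Hence, with respect to $dv/v$, the integrand of the left hand side at $v$ is at most $e^{r(f(v)+13\eta v)}$ times the integrand of $Z_\Omega$ at $w$, where
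$$f(v)=\ln\frac{1+v}{1+w}+\frac12\ln\frac vw-\frac65(v-w).$$
We have $f(1)=\ln\frac87+\frac12\ln\frac43-\frac3{10}<0$, and for $v\ge1$,
$$vf'(v)=\frac v{1+v}+\frac w{1+w}+1-\frac65(v+w)\ \le\ 2-\frac65\cdot\frac74\ <\ 0.$$
Since $f(v)/v\to-6/5$ as $v\to\infty$, there is $c>0$ such that $f(v)\le-2cv$ for all $v\ge1$. We take $\eta=c/13$.
\end{proof}

\sub{(5.2) Proof of Part (1) of Theorem 1.5}
All constants in this proof depend on $\gamma$ only. Fix $\omega_0\in[-1,1]$ and put $Q_k(\zeta)=(\omega_0+\zeta)Q_k$. For $b=(b_1,\ldots,b_r)$, let
$$U=\sum_kb_kQ_k(\zeta),\qquad C=(I-U)^{-1},$$
$$\Psi(b,\zeta)=\sum_k(b_k-1-\ln b_k)-\frac12\ln\det(I-U).$$
The critical points of $\Psi$ in $b$ are the solutions of
\begin{equation}
F_k(b,\zeta):=1-\frac1{b_k}+\frac12\tr\bigl(Q_k(\zeta)C\bigr)=0\quad\text{for}\quad k=1,\ldots,r.\tag{5.2.1}
\end{equation}
We will show that, along a curve of critical points, $e^{-\Psi}p(\omega_0+\zeta)$ is bounded for small complex $\zeta$ and is bounded away from $0$ at $\zeta=0$.

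\emph{Step 1: the real critical point.} Let $\zeta=0$ and consider the open set of positive vectors $b$ for which $I-U$ is positive definite. The function $\Psi$ tends to $+\infty$ at the boundary of this set and at infinity, so it attains its minimum at some $b^0$. Let $U_0$ and $C_0$ be the corresponding matrices, let $\overline b$ be the average of the $b^0_k$, and put
$$\tau=\frac1r\tr C_0,\qquad \rho=2\gamma\overline b\ \ge\ \|U_0\|.$$
Multiplying (5.2.1) by $b_k^0$, summing, and using $U_0C_0=C_0-I$, we get $\tau=3-2\overline b$. As $\tau\ge1/(1+\rho)$, it follows that
$$\frac\rho\gamma+\frac1{1+\rho}\ \le\ 3.$$
The left hand side increases with $\rho$, and it exceeds $3$ at $\rho=1$ because $\gamma<2/5$. Thus $\|U_0\|\le\rho_0$ for a constant $\rho_0<1$, and $\|C_0\|=O(1)$.

By (5.2.1), we also have $|1/b_k^0-1|\le\gamma\tau$. Hence $\tau\le3-2/(1+\tau/2)$, which gives
\begin{equation}
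\tau\le2\qquad\text{and then}\qquad 1/2\le b_k^0\le5.\tag{5.2.2}
\end{equation}

\emph{Step 2: complex perturbation.} On a polydisc of sufficiently small constant radius around $(b^0,0)$, we have $\|U\|\le(1+\rho_0)/2$. There, the map $F=(F_1,\ldots,F_r)$ is holomorphic and $\|F\|_\infty=O(1)$. Its Jacobian in $b$ at the center is
$$H=\operatorname{diag}\bigl((b_k^0)^{-2}\bigr)+\Gamma,\qquad\Gamma_{kl}=\tfrac12\tr\bigl(Q_k(0)C_0Q_l(0)C_0\bigr).$$
The matrix $\Gamma$ is a Gram matrix with entries $O(1/r)$. If $\|Hu\|_\infty\le1$, then $\|u\|_2\le25\sqrt r$ by (5.2.2), so $\|\Gamma u\|_\infty=O(1)$ and hence $\|u\|_\infty=O(1)$. Thus $H^{-1}$ has norm $O(1)$ on $\ell^\infty$.

By the Cauchy estimates, the first and second derivatives of $F$ have norm $O(1)$, as multilinear maps on $\ell^\infty$, in the polydisc of half the radius. Therefore, for a sufficiently small constant $\delta>0$ and $|\zeta|\le\delta$, the map $b\mapsto b-H^{-1}F(b,\zeta)$ is a $\frac12$-contraction of a polydisc of constant radius around $b^0$ into itself. Its fixed point $b(\zeta)$ solves (5.2.1), is holomorphic in $\zeta$, and satisfies $\|b(\zeta)-b^0\|_\infty=O(|\zeta|)$.

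From now on, $U$, $C$ and $\Psi=\Psi(\zeta)$ are evaluated at $b(\zeta)$. We will decrease $\delta$ several times; the implied constants do not depend on it.

\emph{Step 3: change of measure.} Define $C^{1/2}=(I-U)^{-1/2}$ by the binomial series and put $T=C^{1/2}C_0^{-1/2}$. Then
$$\|T-I\|=O(\delta),\qquad T^t(I-U)T=C_0^{-1},\qquad TC_0T^t=C.$$
With $\omega=\omega_0+\zeta$, we have
\begin{equation}
p(\omega)=\frac{\det T}{(2\pi)^{r/2}}\int_{\R^r}\prod_k\bigl(1+\omega q_k(Tx)\bigr)\,e^{-\langle Tx,Tx\rangle/2}\,dx.\tag{5.2.3}
\end{equation}
Indeed, the right hand side is holomorphic in $T$ for $\|T-I\|<1/3$, and for real $T$ the identity is a change of variables.

Let $\mathbf E_0$ and $\mathbf P_0$ refer to the centered Gaussian measure with covariance $C_0$, and let
$$y_k(x)=b_k\bigl(1+\omega q_k(Tx)\bigr)-1.$$
Then $\mathbf E_0y_k=0$ by (5.2.1), and rewriting the integrand of (5.2.3) gives
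$$R(\zeta):=e^{-\Psi(\zeta)}p(\omega_0+\zeta)=\mathbf E_0\prod_k(1+y_k)e^{-y_k}.$$

\emph{Step 4: a lower bound for $R(0)$.} Let $\zeta=0$ and let $Z_\Omega$ refer to the forms $\omega_0q_k$. On $\Omega$, we have $1+\omega_0q_k\ge1/25$. Hence $1+y_k\ge1/50$ and
$$e^{-50y_k^2}\ \le\ (1+y_k)e^{-y_k}\ \le\ 1.$$
By (5.2.2) and Markov's inequality, $\mathbf P_0(\Omega)\ge1/6$. Moreover, $\mathbf E_0\sum_ky_k^2=\sum_k(b_k^0)^2\Gamma_{kk}=O(1)$. Jensen's inequality, applied conditionally on $\Omega$, gives a constant $c_1>0$ such that
\begin{equation}
c_1\ \le\ e^{-\Psi(0)}Z_\Omega\ \le\ 1.\tag{5.2.4}
\end{equation}
By Lemma 5.1, $R(0)\ge c_2:=(1-e^{-c})c_1$.

\emph{Step 5: an upper bound for $|R(\zeta)|$.} We have $\Psi(\zeta)-\Psi(0)=O(\delta r)$ and $|\det T|\le e^{O(\delta r)}$. By (5.2.3), Lemma 5.1 and (5.2.4), for small $\delta$ the complement of $\Omega$ contributes at most $e^{O(\delta r)-cr}\le1$ to $|R(\zeta)|$.

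On $\Omega$, each $y_k$ differs by $O(\delta)$ from its value at $\zeta=0$. Writing $Y_k=\Im y_k$, we may assume that $1+\Re y_k\ge1/100$ and $|Y_k|\le1$ there, so that
$$\bigl|(1+y_k)e^{-y_k}\bigr|\ \le\ \sqrt{1+10^4Y_k^2}\ \le\ e^{5000Y_k^2}.$$
Under $\mathbf P_0$, the variable $Y_k$ is distributed as $\sum_{i=1}^r\lambda_i(\xi_i^2-1)$, with independent standard Gaussian $\xi_i$ and $\lambda_i=O(\delta/r)$. We have $\mathbf E_0e^{tY_k}\le\exp\{2t^2\sum_i\lambda_i^2\}$ whenever all $|t\lambda_i|\le1/4$. Taking $t=\pm2\cdot10^4ru$, we get for small $\delta$ that
$$\mathbf P_0\bigl(|Y_k|\ge u\bigr)\ \le\ 2e^{-10^4ru^2}\quad\text{for}\quad0\le u\le1.$$
Therefore $\mathbf E_0\bigl(1_\Omega e^{5000rY_k^2}\bigr)\le1+\int_1^\infty2z^{-2}\,dz=3$. By H\"older's inequality, $\Omega$ contributes at most $3$ to $|R(\zeta)|$.

Thus $|R(\zeta)|\le4$ for $|\zeta|\le\delta$. By the Schwarz lemma, $R(\zeta)\ne0$ for $|\zeta|<c_2\delta/8$. Since $\omega_0$ was arbitrary, this gives the required neighborhood of $[-1,1]$.

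\emph{Step 6: the algorithm.} For any neighborhood of $[0,1]$ there are $\beta>1$ and a real polynomial $\phi$ with $\phi(0)=0$ and $\phi(1)=1$ that maps the disc $|z|\le\beta$ into it, see Section 2.2 of \cite{Ba16}. After a small perturbation, $\phi$ has rational coefficients. For our neighborhood, $p(\phi(z))$ is a polynomial of degree $O(r)$ without zeros in that disc. As in Section 4.2, $\ln Z$ is within $\epsilon/2$ of the sum of the first $L=O(\ln(2r/\epsilon))$ Taylor coefficients of $\ln p(\phi(z))$. This sum is an explicit linear combination of $a_1,\ldots,a_L$ with coefficients bounded by $e^{O(L)}$. We compute it by Lemma 4.1, which applies with $d=r$ since $\|Q_k\|\le1/r$. \qed

\section{Hardness of approximation}

\sub{(6.1) Proof of Part (2) of Theorem 1.4}
There is $\epsilon_0>0$ such that it is NP-hard to approximate the size $\operatorname{mc}(G)$ of the maximum cut of a cubic graph $G$ within a factor of $1+\epsilon_0$, see \cite{BK99}. We reduce this problem to ours.

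Decreasing $\gamma$, we assume that it is rational and that $1/3<\gamma<1$. We choose a large integer $J$ and then a large integer $r$, both independent of $G$, and put
$$\ell=2\lceil r^{2/3}\rceil,\qquad L=r-4\ell,\qquad\beta=\frac J{\ell\lfloor\sqrt L\rfloor}.$$
Let $G$ have $N$ vertices. We introduce a variable $y_v$ for each vertex $v$ and a variable $w_e$ for each edge $e$. For each vertex $v$, we take $L$ forms
$$\frac\gamma r\bigl(y_v^2-z_1^2-\ldots-z_{r-1}^2\bigr),$$
each with its own new variables $z_1,\ldots,z_{r-1}$. For each edge $e=\{v,v'\}$, we take $\ell$ copies of $\beta y_vw_e$ and $\ell$ copies of $-\beta y_{v'}w_e$. Every form shares variables with fewer than $L+4\ell=r$ others, and $\beta\le\gamma/r$ for large $r$. So the system lies in $\LL(\gamma)$, and $m\le rN$.

We integrate out all variables other than the $y_v$ and substitute $y_v=\sqrt L\,u_v$. This gives
$$Z=\kappa^N\int\prod_{\{v,v'\}\in E(G)}K(u_v,u_{v'})\ \prod_vd\nu(u_v).$$
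Here $\kappa>0$ is a rational number depending only on $\gamma$ and $r$,
$$K(u,u')=\E\bigl(1+\beta\sqrt L\,uw\bigr)^\ell\bigl(1-\beta\sqrt L\,u'w\bigr)^\ell$$
for a standard Gaussian $w$, and $\nu$ is the probability measure with density proportional to
$$\exp\Bigl\{L\Bigl(\ln(1+\lambda_ru^2)-\frac{u^2}2\Bigr)\Bigr\},\qquad\lambda_r=\frac{\gamma L}{r-\gamma(r-1)}.$$
As $r\to\infty$, we have $\lambda_r\to\lambda=\gamma/(1-\gamma)$. The condition $\gamma>1/3$ says exactly that $\lambda>1/2$. Hence $\ln(1+\lambda u^2)-u^2/2$ has precisely two maximum points $\pm a$, where $a=\sqrt{2-1/\lambda}>0$.

Since $\ell$ is even and $\beta\ell\sqrt L\le2J$, we have
$$0\ \le\ K(u,u')\ \le\ \E e^{2J(|u|+|u'|)|w|}\ \le\ 2e^{4J^2(u^2+u'^2)}.$$
By dominated convergence, $K(u,u')\to e^{J^2(u-u')^2/2}$ locally uniformly as $r\to\infty$. Let $B=2J^2a^2$. We can therefore fix a small interval $\Delta\subset(0,2)$ around $a$ such that, for all large $r$,
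$$\bigl|\ln K(u,u')-B\cdot1_{uu'<0}\bigr|\ \le\ 1\quad\text{for}\quad u,u'\in\Delta\cup(-\Delta).$$
Let $g(u)=1$ on $\Delta\cup(-\Delta)$ and $g(u)=2e^{4J^2(u^2+4)}$ elsewhere. Then
$$K(u,u')\ \le\ \exp\{1+B\cdot1_{uu'<0}\}\,g(u)g(u')\quad\text{for all}\quad u,u'.$$
Outside $\Delta\cup(-\Delta)$, the density of $\nu$ is at most $e^{-c'L(1+u^2)}$ for some $c'>0$ and all large $r$. So we can fix $r$ for which, in addition,
$$\nu(\Delta)=\nu(-\Delta)\ge1/3\qquad\text{and}\qquad\int g^3\,d\nu\le2.$$

To bound $Z$ from below, we restrict each $u_v$ to $\Delta$ or $-\Delta$ according to a maximum cut. To bound it from above, we use the last estimate of $K$. As $G$ has $3N/2$ edges,
$$3^{-N}e^{B\operatorname{mc}(G)-3N/2}\ \le\ \kappa^{-N}Z\ \le\ 2^Ne^{B\operatorname{mc}(G)+3N/2}.$$
Thus $Z>0$, and an approximation of $Z$ within a factor of $e^{m/r}\le e^N$ determines $\operatorname{mc}(G)$ within additive error $4N/B$. Since $\operatorname{mc}(G)\ge3N/4$, this is within a factor of $1+\epsilon_0$ if $J$ was chosen large enough. \qed

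\sub{(6.2) Proof of Part (2) of Theorem 1.5}
Given a non-empty family of three-element subsets of $[N-1]$, it is NP-hard to decide whether some set meets each of them in exactly one element \cite{Sc78}. To such a family we associate the following forms $B_1,\ldots,B_M$ in $y=(y_0,\ldots,y_{N-1})$:
$$y_i^2-y_0^2\ \text{ for }i\in[N-1],\qquad\tfrac14(y_0+y_i+y_j+y_k)^2\ \text{ for each triple }\{i,j,k\}.$$
Then $M\ge N$ and $|B_i(y)|\le\|y\|^2$. We may assume that $M$ is large.

If the answer is ``yes'', the forms $B_i$ have a common zero with coordinates $\pm1$. If the answer is ``no'', then
\begin{equation}
\max_i|B_i(\theta)|\ >\ \frac1{100N}\quad\text{for all unit vectors }\theta.\tag{6.2.1}
\end{equation}
Indeed, if (6.2.1) fails for some $\theta$, then each $\sqrt N\theta_i$ is within $1/50$ of a sign $\sigma_i$, and for each triple $|\sigma_0+\sigma_i+\sigma_j+\sigma_k|\le1/5+4/50<1$. These sums must then vanish, so $\{i\ge1:\ \sigma_i=\sigma_0\}$ is a solution.

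Choose rational $\gamma_0>2/5$ and $\gamma_1>0$ with $\gamma_0+\gamma_1\le\min\{\gamma,5/12\}$. Let $\ell=M^4$ and $r=2M\ell$. For $x=(y,z)\in\R^N\oplus\R^{r-N}$, put
$$q_0(x)=\frac{\gamma_0}r\bigl(\|y\|^2-\|z\|^2\bigr).$$
Our system consists of $\ell$ copies of each of the $2M$ forms $q_0\pm\gamma_1B_i/r$. It lies in $\DD(\gamma)$ and in $\DD(5/12)$, so $Z>0$. The number $Z^0=\E(1+q_0)^r$ can be computed exactly in polynomial time from the moments of $\|y\|^2$ and $\|z\|^2$.

Write $u=\|y\|^2/r$, $t=\|z\|^2/r$ and $\theta=y/\|y\|$. Let $\pi$ be the probability measure on $\Omega$ with density proportional to $(1+q_0)^re^{-\|x\|^2/2}$. By Lemma 5.1, up to a factor of $1+o(1)$, the ratio $Z/Z^0$ is the $\pi$-average of
$$X=\prod_{i=1}^M\left(1-\frac{\gamma_1^2u^2B_i(\theta)^2}{(1+q_0)^2}\right)^\ell.$$
On $\Omega$, each factor lies in $[0,1]$, and $1+q_0$ lies between two positive constants. Under $\pi$, the vector $\theta$ is uniform on the unit sphere.

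Suppose that the answer is ``yes''. If $\theta$ is within distance $1/r$ of a fixed common unit zero of the $B_i$, then $|B_i(\theta)|\le2/r$ and hence $X\ge1/2$. This event has probability at least $(3r)^{-N}$, since $(3r)^N$ such caps cover the sphere. Therefore
\begin{equation}
Z/Z^0\ \ge\ e^{-O(M\ln M)}.\tag{6.2.2}
\end{equation}

Suppose that the answer is ``no''. Under $\pi$, the density of $(u,t)$ on the triangle $u,t\ge0$, $u+t\le12/5$ is proportional to
$$u^{N/2-1}\,t^{-N/2-1}f(u,t)^r,\quad\text{where}\quad f(u,t)=\sqrt t\,\bigl(1+\gamma_0(u-t)\bigr)e^{-(u+t)/2}.$$
The function $\ln f$ is strictly concave, with critical point
$$(u_*,t_*)=\Bigl(\frac52-\frac1{\gamma_0},\ \frac12\Bigr).$$
This point is inside the triangle because $\gamma_0>2/5$. As $N/r\to0$, the $r$-th root of the displayed density is at most $f+o(1)$ uniformly on the triangle, and it tends to $f$ uniformly near $(u_*,t_*)$. Hence $\pi(u<u_*/2)\le e^{-c'r}$ for a constant $c'>0$. If $u\ge u_*/2$, then (6.2.1) gives $X\le e^{-c''\ell/N^2}$ for a constant $c''>0$. Therefore
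\begin{equation}
Z/Z^0\ \le\ 2e^{-c'r}+2e^{-c''M^2}.\tag{6.2.3}
\end{equation}
For large $M$, an approximation of $Z$ within a factor of $2$ distinguishes (6.2.2) from (6.2.3). \qed

\begin{thebibliography}{AAAA}

\bibitem[A+95]{A+95} N. Alon, R. Yuster and U. Zwick, \emph{Color-coding}, Journal of the ACM \textbf{42} (1995), 844--856.

\bibitem[Ba16]{Ba16} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Algorithms and Combinatorics, 30, Springer, Cham, 2016.

\bibitem[Ba20]{Ba20} A. Barvinok, \emph{Integrating products of quadratic forms}, preprint \texttt{arXiv:2002.07249} (2020).

\bibitem[Ba26]{Ba26} A. Barvinok, \emph{Computing Gaussian and exponential integrals in $\R^n$}, preprint \texttt{arXiv:2606.23556} (2026).

\bibitem[BK99]{BK99} P. Berman and M. Karpinski, \emph{On some tighter inapproximability results}, ICALP 1999, Lecture Notes in Computer Science, 1644, Springer, 1999, 200--209.

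\bibitem[B+81]{B+81} M.G. de Bruin, E.B. Saff and R.S. Varga, \emph{On the zeros of generalized Bessel polynomials. I, II}, Indagationes Mathematicae \textbf{43} (1981), 1--25.

\bibitem[H+26]{H+26} A. Harbuzova, S. Lepsveridze, M. Majid and A. Moitra, \emph{Color coding for the Sherrington--Kirkpatrick model}, preprint \texttt{arXiv:2610.10443} (2026).

\bibitem[PR17]{PR17} V. Patel and G. Regts, \emph{Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials}, SIAM Journal on Computing \textbf{46} (2017), 1893--1919.

\bibitem[Sc78]{Sc78} T.J. Schaefer, \emph{The complexity of satisfiability problems}, Proceedings of the 10th Annual ACM Symposium on Theory of Computing, 1978, 216--226.

\bibitem[Yi26]{Yi26} Z. Yi, \emph{Diffuse Gaussian truncation for deterministic approximate counting}, preprint \texttt{arXiv:2609.04079} (2026).

\bibitem[YZ26]{YZ26} Y. Yin and X. Zhang, \emph{Deterministic approximate counting beyond bounded degree}, preprint \texttt{arXiv:2611.41741} (2026).

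\bibitem[YP21]{YP21} C. Yuan and P.A. Parrilo, \emph{Semidefinite relaxations of products of nonnegative forms on the sphere}, preprint \texttt{arXiv:2102.13220} (2021).

\end{thebibliography}

\end{document}
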